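# Darboux Integrable Partial Difference Equations Admitting a Non-Point Invertible Transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the autonomous Darboux integrable quad-graph equations $\varphi(u(i+1,j),u(i+1,j+1))=\psi(u(i,j),u(i,j+1))$ with functionally independent $\varphi$ and $\psi$. The integrals may have any orders, and no injectivity or unique solvability is assumed. Up to point transformations, the interchange of $i$ and $j$, and the transformation $v(i,j)=\varphi(u(i,j),u(i,j+1))$, there are four series and three exceptional cases. One exceptional case is a multi-affine equation, related to $\mathfrak{sl}_3$, whose integrals have minimal orders 2 and 7. If both minimal orders exceed 3, the equation is equivalent to a linear or a Burgers-type equation.

## 1 Introduction and basic definitions

Consider an unknown function $u(i,j)$ on $\mathbb Z^2$. We write $u_{p,q}=u(i+p,j+q)$, $u=u_{0,0}$, and denote the shifts in $i$ and $j$ by $T_i$ and $T_j$. An equation
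$$u_{1,1}=F(u,u_{1,0},u_{0,1})\tag{1.1}$$
is *Darboux integrable* if there are non-constant functions $I(u,u_{1,0},\dots)$ and $J(u,u_{0,1},\dots)$, each of finitely many arguments, such that $T_jI=I$ and $T_iJ=J$ on all solutions. They are called an $i$-integral and a $j$-integral. As in [4], we let them depend explicitly on $i$ and $j$.

The notion comes from hyperbolic differential equations, where the classification was pursued from Goursat to Zhiber and Sokolov [15] and new examples still appear [12]. For (1.1) the published results cover special classes. We study the class
$$\varphi(u_{1,0},u_{1,1})=\psi(u,u_{0,1}),\tag{1.2}$$
where $\varphi$ and $\psi$ are functionally independent and depend on both arguments. It contains the discrete Liouville equation $uu_{1,1}=(u_{1,0}-1)(u_{0,1}-1)$, whose integrals are given in [1]. Equation (1.2) is equivalent to the system
$$v=\varphi(u,u_{0,1}),\qquad v_{1,0}=\psi(u,u_{0,1}),\tag{1.3}$$
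in which any two of $u,u_{0,1},v,v_{1,0}$ are independent. Eliminating $u$ gives a quad-graph equation for $v$. This is the non-point invertible transformation of Yamilov [14] and Startsev [9]. The class (1.3) is preserved by the *transposition* $u\leftrightarrow v$, $i\leftrightarrow j$.

The closest earlier result is due to Startsev [11]. Using his description [10] of equations with an autonomous first-order integral, he found the Darboux integrable equations (1.2) with an autonomous $j$-integral of order two, assuming injectivity of $(\varphi,\psi)$ and a unique solvability condition on the integral. For higher orders he obtained necessary conditions. Garifullin and Yamilov [5, 6] constructed series of equations in this class with integrals of arbitrarily high minimal order, so no search at fixed orders can exhaust it.

We solve the problem for all orders and without the additional assumptions. The answer is Theorem 1 in Section 4. It contains the equations just mentioned and several that appear to be new, for example
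$$(1+uu_{0,1})(1+u_{1,0}u_{1,1})=(\alpha+\beta u)(\alpha+\beta u_{0,1}),\qquad \alpha^2+\beta^2=1,\quad\alpha\beta\ne0 .\tag{1.4}$$

In Section 2 we attach a Lie algebra to the system. This adapts to the lattice an idea of Vessiot [13], developed for differential systems by Anderson, Fels and Vassiliou [2]. In Section 3 we find which algebras occur, and in Section 4 we recover the equations.

We now fix the setting. Place $u$ on the horizontal edges of the lattice and $v$ on the vertical ones. On a finite rectangle, one row $u(\cdot,l)$ and one column $v(k,\cdot)$ are free data for (1.3), the *dynamical variables*.

All functions are complex analytic and may be multivalued. The system is *autonomous* if its branches are chosen invariantly under shifts. Precisely, for each rectangle we have a connected manifold of solutions on which the dynamical variables are local coordinates, and shifts and restrictions of these solutions again belong to these manifolds. If $u_{0,1}$ and $v_{1,0}$ are rational in $u$ and $v$, one simply takes all non-singular solutions.

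**Definition 1.** An *$i$-integral of order at most $m$* of (1.3) is a non-constant function near a generic solution that, for some $k$ and every $l$, can be written in terms of $u(k,l),\dots,u(k+m,l)$. A *$j$-integral of order at most $n$* is defined likewise by $v(k,l),\dots,v(k,l+n)$, with $l$ fixed and $k$ arbitrary. The system is *Darboux integrable of type $(m,n)$* if $m$ and $n$ are the minimal orders on all sufficiently large rectangles.

A $j$-integral of (1.2) is a function of $u(k,l)$ and the column $v(k,\cdot)$. It is also a function of $u(k-1,l)$ and the same column, so it depends on the column only (cf. [11]). Thus (1.2) and (1.3) are Darboux integrable simultaneously. For type $(m,n)$, the minimal orders are $(m,n+1)$ for the $u$-equation and $(m+1,n)$ for the $v$-equation.

Two systems are *point equivalent* if, on large rectangles and near generic solutions, they are related by changes $u\to\zeta_{ij}(u)$, $v\to\bar\zeta_{ij}(v)$. These changes may depend on $i$ and $j$. In the proofs we fix a rectangle so large that all indices used lie far from its boundary.

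## 2 Reduction to a Lie algebra

Let (1.3) be autonomous of type $(m,n)$, and put $d=m+n$. Let $I_k$ be the integral depending on $u(k,\cdot),\dots,u(k+m,\cdot)$, and define $J_l$ similarly.

Minimality has two consequences. First, $I_k$ depends on both extreme arguments in every row. Indeed, if one of them dropped out in some row, it would drop out in the adjacent rows, because the other arguments are functions of their neighbours in the adjacent row and of one value of $v$. Second, $I_k$ is unique up to $I_k\to f(I_k)$. An independent integral of the same order, restricted to a level of $I_k$, would give one of lower order.

Hence, for any $k$ and $l$, all the $I$'s and $J$'s together with
$$w_{kl}=\big(u(k,l),\dots,u(k+m-1,l),\ v(k,l),\dots,v(k,l+n-1)\big)$$
are local coordinates on solutions. Fix a generic *base solution*, and let $P=\{I=J=0\}$ be the common level set of the integrals through it. Its dimension is $d$.

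**Lemma 1.** *The set $P$ can be identified with a neighbourhood of the identity in a Lie group $G$ whose Lie algebra $\mathfrak g$ contains elements $x_k$, $y_l$ with the following properties.*

**(A)** *Any $m$ or fewer consecutive $x_k$ form a basis of a subalgebra, and so do any $n$ or fewer consecutive $y_l$. The subalgebras $\mathfrak a_k=\langle x_{k-m},\dots,x_{k-1}\rangle$ and $\mathfrak b_l=\langle y_{l-n},\dots,y_{l-1}\rangle$ satisfy $\mathfrak a_k\oplus\mathfrak b_l=\mathfrak g$.*

**(B)** *Each of the two sequences generates $\mathfrak g$.*

*The solutions near the base one are*
$$u(k,l)=U_{kl}(p_{kl}),\quad v(k,l)=V_{kl}(p_{kl}),\qquad p_{k+1,l}=e^{t_kx_k}p_{kl},\quad p_{k,l+1}=p_{kl}e^{s_ly_l},\tag{2.1}$$
*with arbitrary $t_k$, $s_l$, $p_{00}$. Viewing the $x_k$ as right-invariant and the $y_l$ as left-invariant vector fields, $U_{kl}$ is annihilated by $x_{k-m+1},\dots,x_{k-1}$ and $\mathfrak b_l$, while $V_{kl}$ is annihilated by $\mathfrak a_k$ and $y_{l-n+1},\dots,y_{l-1}$.*

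*Conversely, suppose (A) and (B) hold and such functions $U_{kl},U_{k,l+1},V_{kl},V_{k+1,l}$ are pairwise independent. Then (2.1) is the general local solution of a possibly non-autonomous system (1.3) of type $(m,n)$.*

*Proof.* For a solution near the base one, let $p_{kl}\in P$ be the point with the same $w_{kl}$. Now $w_{k+1,l}$ is a function of $w_{kl}$ and $I_k$, and $w_{k,l+1}$ is a function of $w_{kl}$ and $J_l$. So
$$p_{k+1,l}=A_{kl}(I_k)p_{kl},\qquad p_{k,l+1}=B_{kl}(J_l)p_{kl},$$
where $A_{kl}(I)$ and $B_{kl}(J)$ are local diffeomorphisms of $P$, equal to the identity at $I=0$ and $J=0$. Computing $p_{k+1,l+1}$ in two ways gives $A_{k,l+1}(I)B_{kl}(J)=B_{k+1,l}(J)A_{kl}(I)$. Putting $J=0$ or $I=0$, we see that $A_{kl}=A_k$ and $B_{kl}=B_l$, and hence that these maps commute. Define $x_k=A_k'(0)$ and $y_l=B_l'(0)$.

In the chart $w_{k+1,l}$ the map $A_k(I)$ changes only $u(k+m,l)$. On $P$, a row is determined by $m$ consecutive entries and a column by $n$. Therefore $x_k$ annihilates $u(i,\cdot)$ for $k<i<k+m$ and $v(i,\cdot)$ for $k<i\le k+m$, but not $u(k+m,\cdot)$.

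It follows that $x_a,\dots,x_b$ are independent for $b-a<m$. By counting dimensions, they span the common kernel of $dv(a+m,\cdot)$ and $du(i,l)$, $b<i<a+m$, which is involutive. In particular $\mathfrak a_k$ spans the kernel of the column $v(k,\cdot)$. Likewise $\mathfrak b_l$ spans the kernel of the row $u(\cdot,l)$, and these two kernels are complementary.

Suppose all $y_l$ annihilate a non-constant function $f$. Then $f$ is preserved by all $B_l(J)$, so $f(p_{kl})$ is independent of $l$. It is a function of $u(k,l),\dots,u(k+m-1,l)$, contrary to the minimality of $m$. Hence the $y_l$ generate a transitive algebra of vector fields, and so do the $x_k$.

Two commuting transitive algebras are the algebras of right- and left-invariant fields of a local Lie group. The map $A_k(I)$ commutes with all $y_l$ and moves points along $x_k$, so it is the left translation by some $e^{t_kx_k}$. The same argument applies to $B_l$. This proves (A), (B) and (2.1).

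For the converse, the four values on an elementary square equal $U_{kl},U_{k,l+1},V_{kl},V_{k+1,l}$ evaluated at the single point $p_{kl}$. These functions are annihilated by $d-2$ common fields, so they satisfy a system (1.3). Further,
$$u(k+a,l)=U_{k+a,l}(p_{kl})\quad(0\le a<m),\qquad u(k+m,l)=U_{k+m,l}(e^{t_kx_k}p_{kl}).$$
By (A), the matrix $(x_{k+b}U_{k+a,l})_{0\le a,b<m}$ is triangular and invertible, and $x_kU_{k+m,l}\neq0$. So the first $m$ values are coordinates on $G/\exp\mathfrak b_l$, and $t_k$ is a function of all $m+1$ values. Thus $t_k$ and, similarly, $s_l$ are integrals, and $(t,s,p_{00})$ can be exchanged for the dynamical variables. An $i$-integral of lower order would be a non-constant function on $G$ annihilated by all $\mathfrak b_l$, which (B) excludes. The same holds for $j$-integrals. ∎

The algebraic data determine $U_{kl}$ and $V_{kl}$ up to point transformations. We next express autonomy in terms of these data.

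Put $X_k=\mathbb Cx_k$ and $Y_l=\mathbb Cy_l$. A sequence is *equivalent* to $(X_k)$, written $\sim$, if it has the form $(\mathrm{Ad}_{g_k}X_k)$ with $g_{k+1}=g_ke^{t_kx_k}$. This relation is generated by conjugation of the whole sequence and by *twists*, which apply $\exp(t\,\mathrm{ad}\,x_k)$ to all lines after the $k$-th. For $b-a<m$, it preserves the conjugacy class of the pair of subalgebras $\langle x_a,\dots,x_b\rangle$, $\langle x_{a+1},\dots,x_{b+1}\rangle$. The same definitions apply to $(Y_l)$.

**Lemma 2.** **(C)** *There are automorphisms $\sigma$, $\tau$ of $\mathfrak g$ such that*
$$(\sigma X_k)\sim(X_{k+1}),\quad(\sigma Y_l)\sim(Y_l),\qquad(\tau X_k)\sim(X_k),\quad(\tau Y_l)\sim(Y_{l+1}).$$

**(D)** *Let $\mathfrak r$ be a $\sigma$-invariant ideal of codimension $r$. For a generic base solution, any $r$ consecutive $x_k$ form a basis modulo $\mathfrak r$. The same holds for $\tau$ and the $y_l$.*

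*Proof.* Take a nearby solution (2.1) as the new base. The map $p_{kl}$ identifies its level set with $P$ and carries the new $X_k$, $Y_l$ to the old ones. By (2.1), the new data are therefore isomorphic to $\mathfrak g$ with two equivalent sequences, and all small twists arise in this way. So the class of the data is locally constant on the generic solutions. These form a connected set, being the complement of a proper analytic subset. A shift of the solution shifts the numbering of one sequence, which proves (C).

Let $\varrho(s)$ be the maximal rank modulo $\mathfrak r$ of $s$ consecutive lines in a sequence equivalent to $(X_k)$. By (C) it does not depend on their position, and a generic sequence attains it at all positions. Take the least $s$ with $\varrho(s+1)=s$. Then all $s$-tuples of consecutive lines of a generic sequence span one space $W\subset\mathfrak g/\mathfrak r$.

A small twist at $k$ fixes the tuples before $k$ and moves those after $k$ by $\exp(t\,\mathrm{ad}\,x_k)$. Hence $[x_k,W]\subset W$. So $W$ is a subalgebra, and (B) gives $W=\mathfrak g/\mathfrak r$. ∎

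We use (D) for finitely many ideals only. We are free to multiply $\sigma$ and $\tau$ by inner automorphisms.

## 3 Structure of the Lie algebra

**Lemma 3.** *Suppose the $\mathfrak b_l$ are not nilpotent. Let $r<n$ be the largest number of consecutive $y_l$ spanning a nilpotent subalgebra, and put $\nu=n-r$. Then there are an $r$-dimensional abelian subalgebra $\mathfrak h$ and weight vectors $e_l$ of $\mathfrak h$, with non-zero weights $\alpha_l$, such that:*

1. *The $\alpha_l$ span $\mathfrak h^*$, and $\mathfrak h$ together with the $e_l$ generates $\mathfrak g$. In particular, $\mathrm{ad}\,\mathfrak h$ is diagonalizable.*
2. *For $b-a<\nu$, the sum $\mathfrak h\oplus\mathbb Ce_a\oplus\dots\oplus\mathbb Ce_b$ is a subalgebra. Each pair $(\mathfrak b_l,\mathfrak b_{l+1})$ is conjugate to a pair of consecutive such subalgebras with $b-a=\nu-1$.*
3. *After multiplication by inner automorphisms, $\sigma$ fixes $\mathfrak h$ pointwise and preserves each $\mathbb Ce_l$, while $\tau\mathfrak h=\mathfrak h$ and $\tau\,\mathbb Ce_l=\mathbb Ce_{l+1}$.*

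*Proof.* Put $\mathfrak h_l=\langle y_l,\dots,y_{l+r-1}\rangle$. The algebra $\mathfrak c=\mathfrak h_l+\mathfrak h_{l+1}$ is not nilpotent, so the summands are not both ideals in it. Suppose $\mathfrak h_l$ is not; the other case is symmetric. Then $\mathfrak c=\mathfrak h_l\oplus\mathbb Ce'_l$, where $e'_l$ has a non-zero weight $\alpha$.

If $e_l'\in\mathfrak h_{l+1}$, then $\mathfrak h_{l+1}=\ker\alpha\oplus\mathbb Ce'_l$. The weights of the solvable algebra $\mathfrak c$ on $\mathfrak g$ vanish on $e_l'$ and include $\alpha$, so they would span a smaller space on $\mathfrak h_{l+1}$ than on $\mathfrak h_l$. This contradicts (C). Hence both summands are Cartan subalgebras of $\mathfrak c$, and $\mathfrak h_{l+1}=\exp(\mathrm{ad}\,e'_l)\mathfrak h_l$ after rescaling $e'_l$.

Put $\mathfrak h=\mathfrak h_0$, $\gamma_0=1$, $\gamma_{l+1}=\exp(\mathrm{ad}\,e'_l)\gamma_l$ and $e_l=\gamma_l^{-1}e'_l$. Then
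$$\mathfrak h_l=\gamma_l\mathfrak h,\qquad \gamma_{l+1}=\gamma_l\exp(\mathrm{ad}\,e_l).$$
An element of $\mathfrak h$ annihilated by $\alpha_0,\dots,\alpha_{r-1}$ lies in $\mathfrak h_0\cap\dots\cap\mathfrak h_r=0$. So the weights span $\mathfrak h^*$. They vanish on $[\mathfrak h,\mathfrak h]$, so $\mathfrak h$ is abelian. With (B) this gives statement 1. Induction on $b$ shows that $\gamma_a^{-1}\langle y_a,\dots,y_{b+r}\rangle=\mathfrak h\oplus\mathbb Ce_a\oplus\dots\oplus\mathbb Ce_b$ for $b-a<\nu$, which gives statement 2.

Starting from $\mathfrak h_k$ instead of $\mathfrak h_0$ conjugates the collection $(\mathfrak h,e_l)$ by $\gamma_k$. A twist at $k$ preserves $\mathfrak h_l$ for $l\le k$ and conjugates the others by an element of $\exp\mathfrak h_k$. If we start from $\mathfrak h_k$, it therefore only rescales the $e_l$. So the conjugacy class of $(\mathfrak h,\mathbb Ce_l)$ depends only on the equivalence class of $(Y_l)$, and (C) gives statement 3. ∎

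When Lemma 3 is applied to $(X_k)$, we write $\mathfrak h'$ and $f_k$ for $\mathfrak h$ and $e_l$. The roles of $\sigma$ and $\tau$ are then exchanged.

**Lemma 4.** *Let $\sigma,\tau\in GL(W)$, $\dim W=N$. Suppose each of the families of lines $F_k=\sigma^kF_0$ and $E_l=\tau^lE_0$ spans $W$, and $\tau F_k=F_k$, $\sigma E_l=E_l$. Then both families are $N$-periodic, the pair $\sigma,\tau$ is irreducible, and its commutator is a scalar of order $N$. Moreover, $W^*$ can be identified with $\mathbb C[z]/(z^N-1)$ so that $F_k$ is spanned by evaluation at $\omega^k$ and $E_l$ by the coefficient of $z^l$, where $\omega$ is a primitive $N$-th root of unity.*

*Proof.* The operator $\tau$ is diagonalizable and cyclic, so its spectrum is simple. Thus $F_0,\dots,F_{N-1}$ are all its eigenlines, and $\sigma$ permutes them cyclically. The commutator preserves these lines and also $E_0$, which has non-zero components along all of them. So it is a scalar.

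The eigenvalues of $\tau$ on the $F_k$ therefore form a geometric progression of exact period $N$. Call its ratio $\omega^{-1}$. Choose $f_k\in F_k$ with $\sum f_k\in E_0$. Then $\sum\omega^{-kl}f_k$ spans $E_l$, as required. ∎

**Proposition 1.** *Let $m,n\ge2$ and let $\mathfrak g$ be solvable. Then one of the following holds.*

- **(a)** *$\mathfrak g$ is abelian.*
- **(b)** *$\mathfrak g=\mathbb Ch\oplus W$, where $[W,W]=0$.*
- **(c)** *$\mathfrak g=\mathbb Ch\oplus W\oplus[W,W]$, where $\dim W=2$ and $m=n=2$.*

*In (b) and (c) we may take $\mathfrak h=\mathfrak h'=\mathbb Ch$, with $\mathrm{ad}\,h=1$ on $W$. The lines $\mathbb Cf_k$, $\mathbb Ce_l$ lie in $W$ and are as in Lemma 4.*

*Proof.* Put $\mathfrak n=[\mathfrak g,\mathfrak g]$. Lemma 4 applies to the images of $X_k$ and $Y_l$ in $\mathfrak g/\mathfrak n$.

First let $N=\dim\mathfrak g/\mathfrak n\ge2$. If the $\mathfrak b_l$ were not nilpotent, $\mathfrak h$ would map onto $\mathfrak g/\mathfrak n$ and $\sigma$ would act trivially there, contrary to Lemma 4. So the $\mathfrak b_l$ are nilpotent, and so are the $\mathfrak a_k$.

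Suppose $\mathfrak g$ is not nilpotent. Its non-zero weights on itself span $(\mathfrak g/\mathfrak n)^*$ by irreducibility, and their set is stable under multiplication by $\omega$. Hence $d\ge N+N^2$, and we may assume $n>N$. By (D), $\mathfrak b_l\cap\mathfrak b_{l+1}$ maps onto $\mathfrak g/\mathfrak n$ and so contains a regular element. A nilpotent subalgebra containing a regular element lies in the unique Cartan subalgebra through that element. Thus all $\mathfrak b_l$ lie in one Cartan subalgebra, contrary to (B).

So $\mathfrak g$ is nilpotent, and no proper subalgebra maps onto $\mathfrak g/\mathfrak n$. By (D), $\mathfrak a_k$ and $\mathfrak b_l$ embed in $\mathfrak g/\mathfrak n$ and are abelian. Modulo $[\mathfrak g,\mathfrak n]$, the bracket $[X_k,X_{k'}]$ is $N$-periodic in both indices and vanishes for $|k-k'|<m$. If $\mathfrak n\ne0$, this forces $m\le N/2$, and likewise $n\le N/2$. Then $d\le N$, a contradiction. We obtain (a).

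Now let $\dim\mathfrak g/\mathfrak n=1$. By (D), $x_0\notin\mathfrak n$, and $x_0,x_1$ are independent modulo $[\mathfrak n,\mathfrak n]$. The operator $\mathrm{ad}\,x_0$ is surjective, hence invertible, on $\mathfrak n/[\mathfrak n,\mathfrak n]$. So $[x_0,x_1]\ne0$, and likewise $[y_0,y_1]\ne0$. Lemma 3 applies to both sequences with $r=1$.

Since $\tau$ fixes $\mathfrak h'$, it acts trivially on $\mathfrak g/\mathfrak n\cong\mathfrak h$, so all $\alpha_l$ coincide. This gives a grading $\mathfrak g=\mathbb Ch\oplus W\oplus[W,W]\oplus\cdots$, with $W$ spanned by the $e_l$. The same holds for $\mathfrak h'$ and the $f_k$. Both $\mathfrak h$ and $\mathfrak h'$ are Cartan subalgebras, so after conjugation the two gradings coincide. Inner automorphisms act on $W\cong\mathfrak n/[\mathfrak n,\mathfrak n]$ by scalars, so Lemma 4 applies to $W$. Put $N=\dim W$.

By Lemma 3(2), $[e_a,e_b]=0$ for $|a-b|<n-1$. If $[W,W]\ne0$, periodicity gives $n-1\le N/2$, and likewise $m-1\le N/2$. Hence $d\le N+2$ and $[W,W]$ is a line. The commutator of $\sigma$ and $\tau$ acts trivially on this line, but it also acts by the square of a scalar of order $N$. So $N=2$. ∎

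In the setting of Lemma 3, we say that $(Y_l)$ is *of Borel type* if $\mathfrak g$ is semisimple, $\mathfrak h$ is a Cartan subalgebra, and $\mathfrak h+\langle e_1,\dots,e_s\rangle$ is a Borel subalgebra for some $s\le\nu$.

**Lemma 5.** *If $[e_a,e_b]$ is a non-zero element of $\mathfrak h$ for some $|a-b|<\nu$, then $(Y_l)$ is of Borel type. Otherwise the $\mathfrak b_l$ are solvable.*

*Proof.* In the second case $\langle e_1,\dots,e_\nu\rangle$ is a subalgebra with an invertible derivation coming from $\mathfrak h$. It is nilpotent by Jacobson's theorem [7].

In the first case, put $z=[e_a,e_b]$. If $\alpha_a(z)=0$, then $z$ lies in the derived algebra of the solvable algebra $\langle e_a,e_b,z\rangle$. Then $\mathrm{ad}\,z$ is nilpotent, which Lemma 3(1) excludes. So $e_a$ and $e_b$ generate $\mathfrak{sl}_2$.

Let $s$ be the least such $|a-b|$. After rescaling, $(e_s,z,e_0)$ and $(e_s,z',e_{2s})$ are $\mathfrak{sl}_2$-triples with $z,z'\in\mathfrak h$. The element $z-z'$ lies in both the kernel and the image of $\mathrm{ad}\,e_s$, hence in the sum of the positive eigenspaces of $\mathrm{ad}\,z$. It commutes with $z$, so it vanishes. Then $e_0-e_{2s}$ is annihilated by $\mathrm{ad}\,e_s$ and has weight $-2$, so it vanishes too.

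Thus the lines $\mathbb Ce_l$ are $2s$-periodic, and any two of them are at distance at most $s<\nu$. Hence $\mathfrak g=\mathfrak h+\langle e_1,\dots,e_{2s}\rangle$. The Killing form pairs $e_a$ non-trivially with $e_b$ exactly when $b\equiv a+s \pmod{2s}$. Its kernel is therefore an ideal inside $\mathfrak h$, which is zero by Lemma 3(1).

So $\mathfrak g$ is semisimple with root vectors $e_1,\dots,e_{2s}$. The subalgebra $\mathfrak h+\langle e_1,\dots,e_s\rangle$ contains exactly one root from each opposite pair, and hence is Borel. ∎

For an automorphism $\gamma$ of a semisimple algebra, let $o(\gamma)$ be the number of orbits of its diagram automorphism on the simple roots. We use Gantmacher's theorem [3] (see also [8, Ch. 4, §4]): if $\gamma$ is diagonalizable, its fixed subalgebra is reductive of rank $o(\gamma)$.

**Lemma 6.** *If $m,n\ge2$ and $\mathfrak g$ is not solvable, then one of the two sequences is of Borel type.*

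*Proof.* By Lemma 5 we may assume that $\mathfrak a_k$ and $\mathfrak b_l$ are solvable. Let the quotient $\mathfrak l$ of $\mathfrak g$ by its radical have rank $\ell$ and $R$ positive roots. By (D), $\mathfrak a_k$ and $\mathfrak b_l$ embed in $\mathfrak l$, so $m,n\le R+\ell$.

A nilpotent subalgebra of $\mathfrak l$ lies in the sum of the centre of a Levi subalgebra and the positive root spaces of that Levi subalgebra. So its dimension is at most $R$. If the $\mathfrak a_k$ are nilpotent, the inequality $d\ge2R+\ell$ then forces $\mathfrak g=\mathfrak l$ and makes $\mathfrak b_l$ a Borel subalgebra, and we are done. The case of nilpotent $\mathfrak b_l$ is symmetric.

Otherwise Lemma 3 applies to both sequences. Put $\mathfrak u=\langle e_1,\dots,e_\nu\rangle$ and write $\dim\mathfrak u=R-c$. Define $c'$ in the same way from the $f_k$. We claim that
$$\dim\mathfrak h'\le o(\tau)\le c+1,\qquad\dim\mathfrak h\le o(\sigma)\le c'+1,\tag{3.1}$$
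where the automorphisms act on $\mathfrak l$. The left inequalities follow from Lemma 3(3) and Gantmacher's theorem.

For the right ones, take a Borel subalgebra $\mathfrak B\supset\mathfrak h+\mathfrak u$ of $\mathfrak l$. The nilradicals of $\mathfrak B$ and $\tau\mathfrak B$ share $e_2,\dots,e_\nu$. So the Weyl group element giving their relative position has length at most $c+1$. If $o(\tau)>c+1$, its simple reflections miss some orbit of simple roots. Omitting this orbit defines a proper parabolic subalgebra $\mathfrak P\supset\mathfrak B$ that also contains $\tau\mathfrak B$. Then $\tau\mathfrak P=\mathfrak P$, since both have the same type and contain $\tau\mathfrak B$. So $\mathfrak P$ contains $\mathfrak h$ and all $e_l$, a contradiction. This proves (3.1).

It follows that
$$2R+\ell\le d=2R+(\dim\mathfrak h'-c)+(\dim\mathfrak h-c')\le2R+2 .$$

If $\ell=1$, then $m=n=2$ and $\mathfrak g=\mathfrak{gl}_2$. As in Proposition 1, $\tau$ acts trivially on $\mathfrak g/[\mathfrak g,\mathfrak g]\cong\mathfrak h$. So all $\alpha_l$ coincide and $\mathfrak g$ is solvable, a contradiction.

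If $\ell=2$, then $\mathfrak g=\mathfrak l$ and (3.1) consists of equalities. There are three cases.

- *$c=c'=1$.* Here $\mathfrak h$ is a Cartan subalgebra on which $\tau$ acts as a Coxeter element. The roots of $\mathfrak u$ are all positive roots but one, and they lie in one $\tau$-orbit, which spans $\mathfrak h^*$. For $2A_1$ no orbit spans. For $A_2$ the two roots of $\mathfrak u$ make an angle of $60^\circ$, while $\tau$ rotates by $120^\circ$. For $B_2$ and $G_2$, $\mathfrak u$ has roots of both lengths. So this case is impossible.
- *$c=c'=0$.* Here $\sigma$ fixes the line $\mathfrak h$ pointwise, preserves the nilradical $\mathfrak u$ and exchanges the two simple roots. So the weights of $\mathfrak h$ on $\mathfrak u$ are proportional to $(1,1)$ or to a permutation of $(1,1,2)$. But the $\alpha_l$ form a geometric progression, whose ratio is not 1 because $\mathfrak g$ is not solvable. This is also impossible.
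- *$\{c,c'\}=\{0,1\}$.* Here $\mathfrak b_l$ or $\mathfrak a_k$ is a Borel subalgebra, as required. ∎

**Proposition 2.** *Let $m,n\ge2$ and let $\mathfrak g$ be non-solvable. Then, up to transposition, $m=2$ and one of the following holds.*

- **(d)** *$\mathfrak g=\mathfrak{sl}_2^{\,M}$ with $M\ge2$. Each $\mathfrak a_k$ projects onto a Borel subalgebra of every factor, and $x_k$ is semisimple. The algebra $\mathfrak b_l$ is the stabilizer of two points $q_l,q_{l+1}$, where $q_l$ lies on the projective line of the factor numbered $l\bmod M$.*
- **(e)** *$\mathfrak g=\mathfrak{sl}_3$ and $X_k=\mathbb C(\pi_k-\frac13)$, where the $\pi_k$ are rank-one projectors with $\pi_k\pi_{k+1}=\pi_{k+1}\pi_k=0$.*
- **(f)** *$\mathfrak g=\mathfrak{sl}_3$, each $X_k$ is conjugate to $\mathbb C\,\mathrm{diag}(-1,0,1)$, and $\mathfrak a_k$ is the stabilizer of a conic with a marked point.*

*In (e) and (f), $\mathfrak b_l$ is the stabilizer of $q_l$, where the $q_l$ are alternately points and lines of the projective plane, consecutive ones being incident. The automorphism $\sigma$ is inner. The automorphism $\tau$ permutes the factors cyclically in (d) and is outer in (e) and (f).*

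*Proof.* Let $(Y_l)$ be of Borel type. The Borel subalgebra $\mathfrak h+\langle e_1,\dots,e_s\rangle$ and its image under $\tau$ differ in exactly one root. So $\alpha_1$ is simple, $\alpha_{s+1}=-\alpha_1$, and $\tau$ acts on $\mathfrak h^*$ as the product of the reflection in $\alpha_1$ and a diagram automorphism $\delta$.

The span of the $\delta$-orbit of $\alpha_1$ is $\tau$-invariant and hence contains all $\alpha_l$. Thus $\delta$ is transitive on the Dynkin diagram. It follows that $\mathfrak g=\mathfrak s^M$ with $\mathfrak s=\mathfrak{sl}_2$ or $\mathfrak{sl}_3$, that $\tau$ permutes the factors cyclically, and that $\tau^M$ is outer on each factor $\mathfrak{sl}_3$. The rank is at least 2 because $d\ge4$.

Since $\sigma$ fixes $\mathfrak h$ pointwise, it is inner. By (D), any $\dim\mathfrak s$ consecutive $x_k$ project to a basis of each factor.

*Suppose $[x_0,x_1]\ne0$.* Then $\mathfrak h'=\mathbb Ch$, and we may assume that $\tau$ fixes $h$ and the lines $\mathbb Cf_k$. The components of $h$ correspond under $\tau$, and in $\mathfrak{sl}_3$ their spectrum is symmetric about zero. So we can normalize $h$ to take the value 1 on all simple roots of some Borel subalgebra.

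The weights of the $f_k$ form a geometric progression of bounded integers. Its ratio is not 1, so it is $-1$. The weights $\pm2$ would not give generators of $\mathfrak{sl}_3$, so the weights are $\pm1$. As $\tau$ permutes the simple root spaces cyclically, $f_k$ has non-zero components along all simple roots or along all their negatives.

Thus $[f_0,f_1]$ is non-zero and has weight zero. If $m\ge3$, Lemma 5 would make $\mathfrak h'$ a Cartan subalgebra, which is impossible. So $m=2$, and $\mathfrak a_k$ is a Borel subalgebra of a principal $\mathfrak{sl}_2$, as in (d) and (f).

*Suppose $[x_0,x_1]=0$.* Then $\mathfrak s=\mathfrak{sl}_3$, and we work in one factor. Equivalence now preserves the conjugacy class of three consecutive lines. So all such triples are conjugate, and each is preserved line by line by an outer automorphism.

The $x_k$ are not regular, since otherwise they would all share one abelian centralizer. They are not nilpotent of rank one either. Indeed, two independent commuting operators of that kind share their image or their kernel but not both, and an outer automorphism exchanges these two possibilities. Hence the $x_k$ are as in (e), and $x_0,x_1$ span a Cartan subalgebra.

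If $m\ge3$, then $\langle x_0,x_1,x_2\rangle$ is not nilpotent. By Lemma 3, an outer automorphism would then fix a Cartan subalgebra of the factor pointwise, which is impossible. So $m=2$.

In both cases $\mathfrak b_l$ is conjugate to the parabolic subalgebra that omits two consecutive root vectors $e_a,e_{a+1}$. For $M>1$ these lie in consecutive factors. Since $\mathfrak{sl}_3$ has no parabolic subalgebra of codimension one, $M=1$ when $\mathfrak s=\mathfrak{sl}_3$. Lemma 3(2) now gives the description of the $\mathfrak b_l$. ∎

## 4 Classification of the equations

**Theorem 1.** *Every autonomous Darboux integrable system (1.3) is point equivalent, possibly after transposition, to a system of the following list. Conversely, every system of the list is Darboux integrable and has the indicated type.*

**I.** *Type $(1,n)$ for some $n$. The $u$-equation is*
$$T_j\phi=\rho\phi+\kappa,\qquad\phi=\xi(u_{1,0})+\eta(u),\tag{4.1}$$
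*where $(\xi,\eta)$ is one of the pairs*
$$\begin{aligned}&\mathrm I_1:\ (\ln u,\ -\ln(u-1)),&&\mathrm I_2:\ (\ln u,\ \ln(u-1)),\\ &\mathrm I_3:\ \Big(\ln u,\ \ln\frac{u-1}{u-c}\Big),\ \ c\ne0,1,\qquad&&\mathrm I_4:\ (u,\ 1/u).\end{aligned}$$
*Here $\rho$ is a root of unity. If $\rho\neq1$, then $\kappa$ is arbitrary. If $\rho=1$, then $e^\kappa$ is a root of unity in $\mathrm I_1$–$\mathrm I_3$, and $\kappa=0$ in $\mathrm I_4$. In $\mathrm I_3$ only, $\rho$ and $\kappa$ may depend on $i$, provided the orders of these roots of unity stay bounded.*

**II.** *Type $(m,n)$ with $m,n\ge1$, where $\omega$ is a primitive root of unity of order $m+n$:*
$$v=u_{0,1}-\omega^{i-m}u,\qquad v_{1,0}=u_{0,1}-\omega^iu .$$

**III.** *Type $(m,n)$ with $m,n\ge2$, where $\omega$ is a primitive root of unity of order $m+n-1$:*
$$u_{0,1}v=\omega\,uv_{1,0}=v-1+\omega^{1-m}u .$$

**IV.** *Type $(2,3M-2)$ with $M\ge2$, where $\omega$ is a primitive root of unity of order $M$:*
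$$v=\frac{u(u_{0,1}-1)}{u-1},\qquad v_{1,0}=\frac{\omega(u_{0,1}-\omega)}{u_{0,1}(u-\omega)} .$$

**V.** *Type $(2,6)$, where $\alpha^2+\beta^2=1$ and $\alpha\beta\ne0$:*
$$v=1+uu_{0,1},\qquad vv_{1,0}=(\alpha+\beta u)(\alpha+\beta u_{0,1}).$$

**VI, VII.** *The two branches of the system*
$$\frac{\cos v}{\cos u}+\frac{\sin v}{\cos u_{0,1}}=\sqrt2,\qquad\frac{\cos v_{1,0}}{\sin u}+\frac{\sin v_{1,0}}{\sin u_{0,1}}=\sqrt2\tag{4.2}$$
*that are selected by*
$$\mathrm{VI}:\ \frac{\tan v_{1,0}}{\tan v}=-\frac{\tan u_{0,1}}{\tan u},\qquad\mathrm{VII}:\ \tan v\,\tan v_{1,0}=-\frac{\tan2u_{0,1}}{\tan2u}.\tag{4.3}$$
*Their types are $(2,2)$ and $(2,6)$, respectively.*

Two entries contain $i$ explicitly. System II is autonomous in the variables $u^{m+n}$, $v^{m+n}$, because the shift in $i$ is compensated by multiplying $u$ and $v$ by powers of $\omega$. In $\mathrm I_3$, the dependence on $i$ is allowed because the coordinate constructed below is defined only up to involutions. We do not single out those $i$-dependent constants that come from autonomous equations, and we do not claim that different parameter values always give inequivalent systems.

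*Proof.* By Lemma 1, the system consists of the relations among $U_{kl},U_{k,l+1},V_{kl},V_{k+1,l}$ on $G$. For $U_{kl}$ we may take any non-constant invariant of $\mathrm{Ad}_p\mathfrak b_l$ under $\mathfrak a_k\cap\mathfrak a_{k+1}$. For $V_{kl}$ we may take any non-constant invariant of the pair $\mathrm{Ad}_p(\mathfrak b_l,\mathfrak b_{l+1})$ under $\mathfrak a_k$. We go through the cases of Propositions 1 and 2, then treat $m=1$, and finally prove the converse.

*Abelian $\mathfrak g$, any $m$ and $n$.* Apply Lemma 4 to $W=\mathfrak g$ and define the linear forms
$$\lambda_{kl}=z^l\prod_{a=1}^{m-1}(z-\omega^{k-a}).$$
They satisfy
$$\lambda_{k+1,l+1}-\omega^{k+1-m}\lambda_{k+1,l}=\lambda_{k,l+1}-\omega^k\lambda_{kl}.\tag{4.4}$$
The forms $U_{kl}=\lambda_{kl}$ and $V_{kl}=(z-\omega^{k-m})\lambda_{kl}$ vanish on the vectors listed in Lemma 1. They give II.

*Case (b).* Here $G$ is the group of translations and homotheties of $W$. After renumbering, $\mathfrak a_k$ is the stabilizer of an affine subspace $\Pi_k$ with direction $\langle f_{k-m+1},\dots,f_{k-1}\rangle$, and $\mathfrak b_l$ is the stabilizer of a subspace $\Lambda_l$ with direction $\langle e_{l-n+1},\dots,e_{l-1}\rangle$.

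The form $\lambda_{kl}$ vanishes on both directions, so $\chi_{kl}=\lambda_{kl}(\Pi_k-\Lambda_l)$ is well defined. Since $\Pi_k$ meets $\Pi_{k+1}$ and $\Lambda_l$ meets $\Lambda_{l+1}$, the $\chi_{kl}$ also satisfy (4.4). The invariants $u=\chi_{k+1,l}/\chi_{kl}$ and $v=\omega^{-k}\chi_{k,l+1}/\chi_{kl}$ give III.

*Case (d).* Choose coordinates $z$ on the $M$ lines in which $\mathfrak a_k$ acts by the same affine fields on every line and $X_{k-1}=\mathbb Cz\partial_z$. The analogous coordinates for $\mathfrak a_{k+1}$ and $X_{k-1}$ are $z'=C_l/z$ on the $l$-th line. By (C), the ratio $\omega=C_{l+1}/C_l$ is independent of $k$ and $l$, so $\omega^M=1$.

An identification of the lines $l$ and $l'$ commuting with all $\mathfrak a_k$ exists exactly when $\omega^l=\omega^{l'}$. Hence (B) holds for $(X_k)$ exactly when $\omega$ is primitive. Let $z_l$ be the coordinate of $q_l$. The invariants
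$$u=\frac{z_{l+1}}{z_l},\qquad v=\frac{z_{l+2}-z_{l+1}}{z_{l+1}-z_l},\qquad v_{1,0}=\frac{z'_{l+2}-z'_{l+1}}{z'_{l+1}-z'_l}$$
give IV.

*Case (e).* The number $\alpha^2=\mathrm{tr}\,\pi_{k-2}\pi_k$ is independent of $k$. If it were 0, one of the products $\pi_{k-2}\pi_k$, $\pi_k\pi_{k-2}$ would vanish. The outer automorphism preserving the three lines would make the other vanish too. Then $\pi_{k-2}+\pi_{k-1}+\pi_k=1$, contrary to (D). Replacing $\pi_k$ by $1-\pi_{k-1}-\pi_k$ excludes $\alpha^2=1$ in the same way.

So in a suitable basis $\pi_{k-2},\pi_{k-1},\pi_k$ are the orthogonal projectors onto $(1,0,0)$, $(0,0,1)$, $(\alpha,\beta,0)$. Represent $q_l$ by a vector or covector, so that $\langle q_l,q_{l+1}\rangle=0$. Let $u$ be the ratio of the second coordinate of $q_l$ to the first, and put
$$v=-\langle q_l,\pi_{k-1}q_{l+1}\rangle/\langle q_l,\pi_{k-2}q_{l+1}\rangle .$$
These invariants give V.

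*Cases (c) and (f).* In (c), Lemma 4 lets us embed $\mathfrak g$ in $\mathfrak{sl}_3$ with $h=\mathrm{diag}(-1,0,1)$, with the $e_l$ alternately equal to the matrix units $E_{21}$, $E_{32}$, and with $f_k=E_{21}\pm2E_{32}$. So in both cases $\mathfrak b_l$ is the stabilizer in $\mathfrak g$ of a point or line $q_l$, consecutive ones being incident. In both cases $\mathfrak a_k$ preserves a conic $Q_k$ and acts on it by affine maps of a parameter $z$.

For a given $k$ we can choose coordinates with $X_{k-1}=\mathbb Ch$, $Q_k=(1:z:z^2)$, and
$$Q_{k+1}=(1:z:-z^2)\ \text{ in (c)},\qquad Q_{k+1}=(Cz^2:z:1)\ \text{ in (f)}.$$
In (f) the invariant $C$ is independent of $k$. Duality inverts it and $\tau$ is outer, so $C=\pm1$. For $C=1$ all the conics coincide, contrary to (B). Hence $C=-1$.

Each $q_l$ defines two points $z=a\pm b$ on $Q_k$: its points of intersection if it is a line, and the points of tangency if it is a point. Order each such pair once and for all. Let $a'\pm b'$ be the pair of $q_l$ on $Q_{k+1}$, and let $\tilde a\pm\tilde b$ be the pair of $q_{l+1}$ on $Q_k$. Incidence means that consecutive pairs are harmonic:
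$$(a-\tilde a)^2=b^2+\tilde b^2 .$$

Let $q_l$ have coordinates $(r_1,r_2,r_3)$. Its pair on $Q_k$ is given by $r_1z^2-2r_2z+r_3=0$ for a point and by $r_1+r_2z+r_3z^2=0$ for a line. Put $\Delta=r_1r_3/r_2^2$ for a point and $\Delta=4r_1r_3/r_2^2$ for a line. Then
$$\frac{b^2}{a^2}=1-\Delta,\qquad\frac{b'^2}{a'^2}=1+\Delta,\qquad a'=\pm a\ \text{ in (c)},\qquad aa'=\pm\frac1\Delta\ \text{ in (f)},$$
with the upper sign for points. We may therefore define the invariants $u$ and $v$ by
$$\sqrt2\cos u=\frac ba,\quad\sqrt2\sin u=\frac{b'}{a'},\qquad\cos v=\frac b{a-\tilde a},\quad\sin v=\frac{\tilde b}{\tilde a-a}.$$
The last two formulas are unchanged by affine changes of $z$. Relations (4.2) follow at once. Also $b'/b=\pm\tan u$ in (c) and $bb'=\mp\tan2u$ in (f). These signs alternate with $l$, and $\tan v=-\tilde b/b$, which gives (4.3).

*The case $m=1$.* Here $U_{kl}$ is any coordinate on the curve $G/\exp\mathfrak b_l$. By Lie's classification, $\mathfrak g$ acts on this curve as the translation algebra, the affine algebra or $\mathfrak{sl}_2$. The kernel $\mathfrak r_l$ of the action is the largest ideal of $\mathfrak g$ inside $\mathfrak b_l$, so $\sigma\mathfrak r_l=\mathfrak r_l$ and $\tau\mathfrak r_l=\mathfrak r_{l+1}$. For translations, $[\mathfrak g,\mathfrak g]\subset\bigcap\mathfrak b_l=0$ and we obtain II.

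Otherwise regard the curve as part of a projective line $L_l$. By (C), the pair $X_{k-1},X_k$ on $L_l$ is projectively the same for all $k$ and $l$. By (D), the zero sets of these two fields are distinct. In a suitable projective coordinate $U_{kl}$ they are
$$\{0,\infty\},\{1,\infty\};\qquad\text{or}\qquad\{0,\infty\},\{1,c\};\qquad\text{or}\qquad\{\infty\},\{0\}.$$

By (2.1), $u(k+1,l)$ is a Möbius function of $u(k,l)$ that sends the second set to the first. In the first configuration it sends $\infty$ to $\infty$ for the affine algebra, and to $0$ for $\mathfrak{sl}_2$ by (D). In the second we make it send $c$ to $0$, using the involutions $U\to c/U$ successively in $k$. In the third we normalize it by successive rescalings. So $\phi_{kl}=\xi(u(k+1,l))+\eta(u(k,l))$ is a non-constant affine function of $t_k$, with $(\xi,\eta)$ as in $\mathrm I_1$–$\mathrm I_4$ respectively.

By (C), there are automorphisms $\tau_k$, equal to $\tau$ up to inner ones, that preserve $X_{k-1}$ and $X_k$ and satisfy $\tau_{k+1}\in\exp(\mathrm{ad}\,X_k)\tau_k$. They induce projective maps $L_l\to L_{l+1}$, and we take $U_{k,l+1}=U_{kl}\circ\tau_k^{-1}$. Then $\phi_{k,l+1}$ is obtained from $\phi_{kl}$ by an affine change of $t_k$ that is independent of $l$. Hence, with suitable branches of the logarithm,
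$$\phi_{k,l+1}=\mu_k(\phi_{kl}),\qquad\mu_k(\phi)=\rho_k\phi+\kappa_k .$$

In $\mathrm I_1$ and $\mathrm I_2$ the coordinates $U_{kl}$ are unique. So the normalized system is itself shift-invariant, and $\mu_k$ can be taken independent of $k$.

In $\mathrm I_4$ there remains the freedom $\phi_{kl}\to C_l^{(-1)^k}\phi_{kl}$. For any such choice write $\phi_{k,l+1}=\rho_{kl}\phi_{kl}+\kappa_{kl}$. This freedom does not affect the vanishing of $\kappa_{kl}$, nor the quantities $\rho_{kl}\rho_{k+1,l}$, $\kappa_{kl}\kappa_{k+1,l}$ and $\rho_{k,l+1}\kappa_{kl}/\kappa_{k,l+1}$. By (C) they are independent of $k$ and $l$. If the $\kappa_{kl}$ are non-zero, we rescale to make them constant, and then $\rho_{kl}$ is constant. If they vanish, we rescale to make $\rho_{kl}$ constant.

It remains to find the conditions on $\rho$ and $\kappa$. In $\mathrm I_2$–$\mathrm I_4$ we have $\mathfrak r_{l+M}=\mathfrak r_l$ for some $M$, since $\mathfrak g$ has finitely many ideals with simple quotient. So $U_{kl}$ and $U_{k,l+M}$ are normalized coordinates on the same line. In $\mathrm I_2$ they coincide. In $\mathrm I_3$ they differ by the map induced by $\tau_k^M$, which preserves two disjoint pairs of points and so has order at most 2. In $\mathrm I_4$ we get $\mu^M(\phi)=C\phi=C^{-1}\phi$. In all three cases $\mu_k^{2M}$ is the identity, modulo $2\pi\sqrt{-1}$ when $\phi$ is a logarithm. This is the stated condition.

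In $\mathrm I_1$, the character by which $\mathfrak g$ acts on the translations of $L_l$ is one of the finitely many weights of $\mathfrak g$. Its value on $x_k$ is proportional to $\rho^l$, so $\rho$ is a root of unity. If $\rho=1$, normalize $x_k$ to act as $(U_{kl}-1)\partial/\partial U_{kl}$. Then $x_{k-1}-x_k$ acts on $L_l$ as $e^{-kl\kappa}\partial/\partial U_{0l}$ times a non-zero factor depending on $k$ only. The Vandermonde matrix $(e^{-kl\kappa})$ thus has rank at most $d$, so $e^\kappa$ is a root of unity.

*The converse.* For I, the function $\mu_i^{-j}(\phi)$ is an $i$-integral of order one. For some $K$, the shift $T_i$ acts on the rows $j$ and $j+K$ by the same Möbius maps. Hence the cross-ratio of $u,u_{0,K},u_{0,2K},u_{0,3K}$ is a $j$-integral. This is the argument of [6].

For II–VII we construct data for Lemma 1.

- For II, take the lines of Lemma 4.
- For III, take the affine spans of $m$ (respectively $n$) consecutive vertices of a polygon with sides along the $F_k$ (respectively $E_l$).
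- For IV–VII, take generic points, or a generic chain of incident points and lines, as the $q_l$. Place each $\mathfrak a_{k+1}$ relative to $\mathfrak a_k$ as described above, with $X_k\neq X_{k-1}$.

In III–VII, each additional consecutive $\mathfrak a_k$ or $\mathfrak b_l$ lowers the dimension of the intersection by one until it reaches zero. So the lines $X_k=\mathfrak a_{k+1}\cap\dots\cap\mathfrak a_{k+m}$ and $Y_l=\mathfrak b_{l+1}\cap\dots\cap\mathfrak b_{l+n}$ satisfy the first part of (A). In general position, the second part says that $\mathfrak a_k$ has an open orbit on $G/\exp\mathfrak b_l$. This is clear for IV–VII and follows from the Vandermonde determinant for II and III.

Property (B) is immediate for all $(Y_l)$, and for $(X_k)$ in II, III and VI. It was checked above for IV. In V the $X_k$ generate the centralizers of $x_0$ and $x_1$, which generate $\mathfrak{sl}_3$. In VII, $h$ and $[f_0,f_1]$ span a Cartan subalgebra, which separates $f_0$ and $f_1$ into root vectors generating $\mathfrak{sl}_3$. Pairwise independence is seen from the formulas, so Lemma 1 gives the types.

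Finally, II–V are rationally solvable for $u_{0,1}$ and $v_{1,0}$. In VI and VII, $u$ and $v$ determine these values modulo $2\pi$ once the sign of $\sin u_{0,1}$ is chosen. That sign corresponds to the ordering of one pair $a\pm b$, so all branches are covered. ∎

Since the minimal orders for (1.2) are $(m,n+1)$, we obtain two consequences.

**Corollary 1.** *If both minimal orders of the integrals of an autonomous equation (1.2) are at least 4, then its system (1.3) is point equivalent, up to transposition, to II or III.*

**Corollary 2.** *An autonomous equation (1.2) with a second-order $j$-integral is Darboux integrable if and only if its transposed system is point equivalent to I, or to II with $m=1$.*

The family found in [11], which contains the discrete Liouville equation, is the case $\rho=1$, $\kappa=0$ of Corollary 2. The first series of [6] is $\mathrm I_2$ with $\rho=1$, and the modified series of [6] is the $u$-equation of IV.

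The $u$-equation of III is of Burgers type:
$$\omega\,u(\omega^{1-m}u_{1,0}-1)(u_{0,1}-1)=u_{0,1}(\omega^{1-m}u-1)(u_{1,1}-1).$$
For $m=N+1$ and $n=N$, the change $u\to-u$ turns it into the equation of [5], where a linear equation of the same form as in II is also used. It was shown there that the minimal orders equal $N$ or $N+1$, and the value $N+1$ was expected. Theorem 1 confirms this.

The integrals of (1.4), which is the $u$-equation of V, can be checked directly. System V gives $(\alpha u-\beta)(\alpha u_{0,1}-\beta)=v(1-v_{1,0})$. Hence
$$H=\frac{u_{1,0}u_{2,0}(\alpha+\beta u)}{(\alpha u-\beta)(\alpha u_{1,0}-\beta)}$$
satisfies $H\,T_jH=1$, and $I=H+1/H$ is an autonomous $i$-integral of order 2. For odd $r$ put
$$Z_r=\prod_{a=0}^{r-1}(1+u_{0,a}u_{0,a+1})^{(-1)^a},\qquad S_r=1+uu_{0,r}-Z_r .$$
Since $uu_{0,r}=\prod_{a=0}^{r-1}(v_{0,a}-1)^{(-1)^a}$, the same identity gives $T_iS_r=-S_r/Z_r$. As $Z_5\,T_j^2Z_5=Z_7\,T_j^2Z_3$, the function
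$$J=\frac{S_5\,T_j^2S_5}{S_7\,T_j^2S_3}$$
is an autonomous $j$-integral of order 7. Both orders are minimal by Theorem 1.

For VI and VII, put $D=1/\sin u-1/\cos u_{1,0}$. Relations (4.2) give $T_jD=-D\cot v_{1,0}$. By (4.3), the squares of $\tan u_{1,0}\,(T_iD)/D$ and of $\tan 2u_{1,0}\,D\,T_iD$ are $i$-integrals of VI and VII, respectively.
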